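\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Length hulls and almost-fixed points in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite group of mapping classes of a finite type surface $S$. Durham proved that a point of Teichm\"uller space whose $H$-orbit has Teichm\"uller diameter at most $R$ lies within distance $R'(R,S)$ of a fixed point of $H$. We give a short proof. The surfaces on which no closed geodesic exceeds its maximal length on the orbit form an invariant convex set, and a computation with $2\times2$ matrices shows that this set is uniformly bounded. No curve complexes, hierarchies, distance formulae or product regions are used.
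\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, where $3g-3+n>0$. Its mapping class group $\MCG(S)$ acts on the Teichm\"uller space $\TT(S)$ of marked complete hyperbolic structures of finite area, preserving the Teichm\"uller metric $d_T$.

Nielsen asked whether every finite group of mapping classes is induced by isometries of a hyperbolic metric. Kerckhoff answered the question by minimizing a sum of length functions, and Wolpert \cite{Wol87} later did the same using Weil-Petersson geometry.

\begin{theorem}[Kerckhoff \cite{Ker83}]
If $H\leq\MCG(S)$ is finite, then its fixed set $\Fix(H)\subset\TT(S)$ is nonempty.
\end{theorem}

Our subject is the location of these fixed points relative to the \emph{$R$-almost-fixed points},
\[\Fix^T_R(H)=\{X\in\TT(S)\mid \mathrm{diam}_T(H\cdot X)\leq R\}.\]
In a complete CAT(0) space, the barycenter of an orbit would be a nearby fixed point. The Teichm\"uller metric is not CAT(0) \cite{Mas75}, but the conclusion survives. This is the main theorem of \cite{Dur19}.

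\begin{theorem}[Almost-fixed points lie near fixed points; Durham]\label{t:main}
Given $R>0$, there exists $R'=R'(R,S)$ with the following property. For every finite $H\leq\MCG(S)$ and every $X\in\Fix^T_R(H)$, some $Y\in\Fix(H)$ satisfies $d_T(X,Y)\leq R'$.
\end{theorem}

Durham starts from the Weil-Petersson barycenter of $H\cdot X$ and corrects its lengths and twists in stages. The corrections rely on Masur-Minsky hierarchies, Minsky's product regions, the distance formulae of Brock and Rafi, the augmented marking complex, and Tao's work on finite order mapping classes. The theorem can also be deduced, with $R'$ independent of $S$, by lifting $H$ to the circle at infinity and applying Markovic's deep theorem on quasisymmetric groups \cite{Mar06}.

We give an elementary proof, which shows that no correction is needed. Write $\ell_Z(\gamma)$ for the length of a closed curve $\gamma$ on $Z\in\TT(S)$, and define the \emph{length hull} of a nonempty set $E\subset\TT(S)$ by
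\[\Hull(E)=\Big\{Y\in\TT(S)\ \Big|\ \ell_Y(\gamma)\leq\sup_{Z\in E}\ell_Z(\gamma)\text{ for every closed curve }\gamma\Big\}.\]
Let $B_R(X)$ be the closed $d_T$-ball of radius $R$ about $X$. All of the uniformity in Theorem \ref{t:main} comes from the following statement, in which no group appears.

\begin{theorem}[Length hulls are uniformly bounded]\label{t:hull}
Given $R>0$, there exists $R'=R'(R,S)$ such that $\Hull(B_R(X))\subset B_{R'}(X)$ for every $X\in\TT(S)$.
\end{theorem}

Here is an outline of the argument, which is completed in Section \ref{s:main}. The hull of an orbit is invariant and convex, so the argument of Kerckhoff and Wolpert finds a fixed point inside it. The issue is its size. Lengths vary by a bounded factor over $B_R(X)$, but in the thin part this alone does not bound $d_T$ \cite{CR07}. However, each curve $\alpha$ of a short pants decomposition of $X$ has a transverse curve $\beta$ with
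\[\ell(\beta)=4\log\frac1{\ell(\alpha)}+2|t_\alpha|+O(1),\]
where $t_\alpha$ is a twist coordinate. It follows that $\ell(\beta)$ varies by only a bounded \emph{additive} amount over $B_R(X)$. On the hull, the upper bound on $\ell(\alpha)$ stops $\alpha$ from growing, while the upper bound on $\ell(\beta)$ stops $\alpha$ from shrinking and also bounds the twist. These bounds control $d_T$.

\subsection{Attribution}
Locating a fixed point by convexity of length is due to Kerckhoff and Wolpert. Durham already uses this convexity to see that very short curves of $X$ remain short at the barycenter; what we add is to apply it to transverse curves as well. Lemma \ref{l:trace} is a form of the classical formulae for transverse lengths, see \cite[Chapter 3]{Bus92} and \cite{CR07}. The comparison of Fenchel-Nielsen coordinates with $d_T$ goes back to Minsky \cite{Min96}, and the last two steps in the proof of Theorem \ref{t:hull} follow the approach of \cite{ALPSS11}. For a related statement about Teichm\"uller geodesics, namely that balls are quasiconvex, see \cite{LR11}.

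\section{Preliminaries}

We refer to \cite{Bus92} for the collar lemma and for Fenchel-Nielsen coordinates. This section states the other results that we quote.

\subsection{Conventions and notation}
A \emph{closed curve} is a nontrivial, nonperipheral free homotopy class of loops, which need not be simple. The action of $h\in\MCG(S)$ satisfies $\ell_{h\cdot Z}(\gamma)=\ell_Z(h^{-1}\cdot\gamma)$. We normalize $d_T=\frac12\log K$, where $K$ is the least dilatation of a quasiconformal map respecting the markings. Closed $d_T$-balls are compact.

For positive quantities, $x\prec y$ means $x\leq Cy$, and $x\asymp y$ means $x\prec y\prec x$. No additive error is allowed. Each proof specifies what $C$ may depend on.

\subsection{Length functions}
By a theorem of Bers \cite[Chapter 5]{Bus92}, there is $L=L(S)$ such that every $X\in\TT(S)$ has a pants decomposition whose curves have length at most $L$. Wolpert's inequality \cite{Wol79} says that, for every closed curve $\gamma$,
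\begin{equation}\label{e:wolpert}
e^{-2R}\ell_X(\gamma)\leq\ell_Z(\gamma)\leq e^{2R}\ell_X(\gamma)\qquad\text{whenever }Z\in B_R(X).
\end{equation}
The next theorem is all that we need to know about the Weil-Petersson metric. See also \cite[Sections 1 and 2]{Wol03} and \cite{Wolf12}.

\begin{theorem}[Convexity of length; Wolpert \cite{Wol87}]\label{t:convex}
Any two distinct points of $\TT(S)$ are joined by a Weil-Petersson geodesic in $\TT(S)$, and the length of each closed curve is strictly convex along it.
\end{theorem}

\subsection{Quasiconformal maps}
Quasiconformal maps of the plane are quasisymmetric \cite[Section 3.5]{AIM09}. By reflection, for each $K$ there is an increasing function $\eta_K$ with the following property. If $\phi$ is a $K$-quasiconformal homeomorphism of the upper half-plane $\HH^2$ whose boundary extension fixes $0$ and $\infty$, then
\begin{equation}\label{e:qs}
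|\phi(x)/\phi(y)|\leq\eta_K(|x/y|)\qquad\text{for all }x,y\in\RR\setminus\{0\}.
\end{equation}

We also need a standard fact about a single pair of pants. It follows from \cite[Theorem 1.1]{Bis02} by changing one boundary length at a time, in boundedly many steps. Bishop's finer estimates on the dilatation are not needed.

\begin{lemma}[Changing boundary lengths; Bishop]\label{l:pants}
For all $M,D\geq1$ there exists $K=K(M,D)$ as follows. Let $Q,Q'$ be hyperbolic pairs of pants with geodesic boundary lengths $l_j,l_j'\leq M$ for $j=1,2,3$, a cusp counting as length $0$. If $l_j/D\leq l_j'\leq Dl_j$ for each $j$, then there is a $K$-quasiconformal homeomorphism $Q\to Q'$ which respects the labels $j$ and scales arclength by a constant on each boundary geodesic.
\end{lemma}

\section{Twists and transverse curves}\label{s:twist}

In this section, we attach a twist coordinate and a transverse curve to each curve of a pants decomposition, and prove one estimate for each.

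Fix a pants decomposition $P$ of $S$ and a curve $\alpha\in P$. Choose a lift $\tilde\alpha$ to the universal cover, and let $A\in\pi_1(S)$ generate its stabilizer. The lifts of $P$ cut the universal cover into regions, each covering a pair of pants, and two of these regions border $\tilde\alpha$. Write their stabilizers as $\langle A,U\rangle$ and $\langle A,V\rangle$, where $A,U,AU$ represent the three ends of the first pair of pants and $A,V,AV$ those of the second, ignoring orientations. The two pairs of pants may coincide in $S$.

Given $Z\in\TT(S)$, let $\pi_1(S)$ act on $\HH^2$ by the holonomy of $Z$, normalized so that
\[A(z)=e^{l}z,\qquad l=\ell_Z(\alpha).\]
This action is unique up to conjugation by a dilation, and $\tilde\alpha$ is the geodesic from $0$ to $\infty$. The geodesics $U\tilde\alpha$ and $V\tilde\alpha$ lie on opposite sides of $\tilde\alpha$ and share no endpoint with it. Hence $U(0)$ and $V(0)$ are nonzero real numbers of opposite signs, and we may define
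\[t_\alpha(Z)=\log\big(-V(0)/U(0)\big).\]

A Fenchel-Nielsen twist of signed length $u$ along $\alpha$ leaves $A$ and $U$ unchanged and conjugates $V$ by $z\mapsto e^uz$, so it adds $u$ to $t_\alpha$. Twists along the other curves of $P$ do not affect $t_\alpha$. Two points of $\TT(S)$ with the same lengths on $P$ differ by twists along $P$, and the amounts of twisting are therefore the differences of their coordinates $t_\alpha$.

We are free to replace $V$ by $A^kVA^{-k}$ for $k\in\ZZ$, which adds $kl$ to $t_\alpha$. So for any one given point $X$, we can arrange that
\begin{equation}\label{e:normal}
|t_\alpha(X)|\leq\ell_X(\alpha).
\end{equation}

\begin{lemma}[Bounded distance gives bounded twisting]\label{l:twist}
If $|t_\alpha(X)|\leq T$ and $Z\in B_R(X)$, then $|t_\alpha(Z)|$ is bounded in terms of $T$ and $R$ alone.
\end{lemma}

\begin{proof}
Put $K=e^{2R}$. Lift the Teichm\"uller map $X\to Z$ to a $K$-quasiconformal map $\phi$ of $\HH^2$ conjugating the two normalized actions. Then $\phi$ fixes $0$ and $\infty$, so it sends the points $U(0),V(0)$ for $X$ to the points $U(0),V(0)$ for $Z$. By \eqref{e:qs}, $e^{\pm t_\alpha(Z)}\leq\eta_K(e^T)$.
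\end{proof}

Let $\beta_\alpha$ be the free homotopy class of $UV$.

\begin{lemma}[Length of the transverse curve]\label{l:trace}
The class $\beta_\alpha$ is a closed curve. If every curve of $P$ has length at most $M$ on $Z$, then
\[\cosh\frac{\ell_Z(\beta_\alpha)}2\asymp\frac{\cosh t_\alpha(Z)}{\ell_Z(\alpha)^2},\]
with constants depending only on $M$.
\end{lemma}

\begin{proof}
Write $t=t_\alpha(Z)$ and $\lambda=e^{l/2}$. Choose representatives of positive trace in $\mathrm{SL}_2(\RR)$:
\[A=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad U=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad V=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}.\]
For a hyperbolic pair of pants, the product $\tr A\cdot\tr U\cdot\tr AU$ is negative; see \cite{Gol09} for this classical fact. Each of $U$ and $AU$ represents a curve of $P$ or a puncture. Thus
\[a+d=2p,\qquad \lambda a+\lambda^{-1}d=-2q,\qquad\text{where }1\leq p,q\leq\cosh(M/2).\]
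Solving these equations and using $l\leq M$, we get
\[-a=\frac{q+\lambda^{-1}p}{\sinh(l/2)}\asymp\frac1l,\qquad d=\frac{q+\lambda p}{\sinh(l/2)}\asymp\frac1l,\qquad -bc=1-ad\asymp\frac1{l^2}.\]
In particular $-bc>1$. The same estimates hold for the entries of $V$.

Since $U(0)=b/d$ and $V(0)=b'/d'$, the number $r=-b'/b$ satisfies $r=e^td'/d\asymp e^t$. Now
\[\tr UV=aa'+dd'+cb'+bc'=aa'+dd'+r(-bc)+r^{-1}(-b'c').\]
All four terms on the right are positive, and their sum exceeds $r+r^{-1}\geq2$. So $UV$ is hyperbolic, and
\[2\cosh\frac{\ell_Z(\beta_\alpha)}2=\tr UV\asymp\frac{2+e^t+e^{-t}}{l^2}\asymp\frac{\cosh t}{l^2}.\qedhere\]
\end{proof}

\section{Almost-fixed points lie near fixed points}\label{s:main}

We first bound length hulls, and then find a fixed point in the hull of an orbit.

\subsection{The Teichm\"uller geometry of length hulls}

\begin{proof}[Proof of Theorem \ref{t:hull}]
Let $Y\in\Hull(B_R(X))$. Choose a pants decomposition $P$ whose curves have length at most $L$ on $X$. For each $\alpha\in P$, define $t_\alpha$ and $\beta_\alpha$ as in Section \ref{s:twist}, arranging by \eqref{e:normal} that $|t_\alpha(X)|\leq L$. All constants and bounds below depend only on $R$ and $L$.

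\medskip
\underline{Step 1}: \emph{$\ell_Y(\alpha)\asymp\ell_X(\alpha)$ and $|t_\alpha(Y)|$ is bounded, for each $\alpha\in P$.}

By \eqref{e:wolpert} and the definition of the hull,
\begin{equation}\label{e:upper}
\ell_Y(\alpha)\leq e^{2R}\ell_X(\alpha).
\end{equation}
So Lemma \ref{l:trace} applies, with $M=e^{2R}L$, to $Y$ and to every $Z\in B_R(X)$. For such $Z$ we have $\ell_Z(\alpha)\asymp\ell_X(\alpha)$ by \eqref{e:wolpert}, and $\cosh t_\alpha(Z)\prec1$ by Lemma \ref{l:twist}. Therefore
\[\frac{\cosh t_\alpha(Y)}{\ell_Y(\alpha)^2}\prec\cosh\frac{\ell_Y(\beta_\alpha)}2\leq\sup_{Z\in B_R(X)}\cosh\frac{\ell_Z(\beta_\alpha)}2\prec\frac1{\ell_X(\alpha)^2}.\]
Together with \eqref{e:upper}, this gives
\[1\leq\cosh t_\alpha(Y)\prec\left(\frac{\ell_Y(\alpha)}{\ell_X(\alpha)}\right)^2\leq e^{4R},\]
which contains both assertions.

\medskip
\underline{Step 2}: \emph{Some $Y'$ at bounded distance from $X$ has the same lengths on $P$ as $Y$.}

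Cut $X$ along the geodesics of $P$. By Step 1 and Lemma \ref{l:pants}, each piece maps with bounded dilatation onto a pair of pants whose boundary lengths are those prescribed by $Y$. The two sides of each $\alpha$ are scaled by the same factor, so these maps carry the gluings of $X$ to isometric gluings of the new pieces. We obtain a hyperbolic surface $Y'$ and a homeomorphism $X\to Y'$, which we use to mark $Y'$. Since analytic curves are removable, this homeomorphism is quasiconformal with bounded dilatation.

\medskip
\underline{Step 3}: \emph{$d_T(Y',Y)$ is bounded.}

The surface $Y$ is obtained from $Y'$ by twisting along each $\alpha\in P$ by $u_\alpha=t_\alpha(Y)-t_\alpha(Y')$. The first term is bounded by Step 1, and the second by Step 2 and Lemma \ref{l:twist}. By the collar lemma, the curves of $P$ have disjoint collars on $Y'$ of width $w=w(M)>0$ on each side. One side of the collar of $\alpha$ has coordinates $x\in\RR/\ell_{Y'}(\alpha)\ZZ$ and $0\leq y\leq w$, with metric $\cosh^2y\,dx^2+dy^2$. With $x$ suitably oriented, the twist is realized by the shear
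\[(x,y)\mapsto\big(x+u_\alpha(1-y/w),\,y\big).\]
Its bi-Lipschitz constant is bounded in terms of $|u_\alpha|$ and $w$, however short $\alpha$ is. Extending these shears by the identity gives a map $Y'\to Y$ of bounded dilatation that respects the markings.

\medskip
Steps 2 and 3 bound $d_T(X,Y)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $X\in\Fix^T_R(H)$ and $\mathcal C=\Hull(H\cdot X)$. Since $H\cdot X\subset B_R(X)$, Theorem \ref{t:hull} gives $\mathcal C\subset B_{R'}(X)$. The set $\mathcal C$ contains $X$ and is closed, hence compact. It is $H$-invariant because $H\cdot X$ is. By Theorem \ref{t:convex}, it contains the Weil-Petersson geodesic between any two of its points.

Fix a closed curve $\gamma$ and put
\[F(Z)=\sum_{h\in H}\ell_Z(h\cdot\gamma).\]
This function is continuous, $H$-invariant and strictly convex along Weil-Petersson geodesics. So it attains its minimum on $\mathcal C$ at exactly one point $Y$, and $H$ must fix that point. As $Y\in\mathcal C$, we have $d_T(X,Y)\leq R'$.
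\end{proof}

\begin{remark}[The Weil-Petersson barycenter]
The set $\mathcal C$ is compact and convex in the Weil-Petersson completion of $\TT(S)$, which is CAT(0) \cite{Wol03}. Nearest point projection to $\mathcal C$ fixes $H\cdot X$ and does not increase distances, so by uniqueness the barycenter of $H\cdot X$ lies in $\mathcal C$. Thus the point from which Durham's construction starts is already within $R'$ of $X$.
\end{remark}

\begin{remark}[Dependence of $R'$]
The surface $S$ enters the bound only through $L$, so $R'$ depends only on $R$ and on an upper bound for the lengths in some pants decomposition of $X$. We do not claim that $R'$ grows linearly in $R$. That is the content of the separate coarse barycenter theorem of \cite{Dur19}, which is not reproved here.
\end{remark}

\end{document}
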